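\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\CP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\EE{{\mathcal E}}
\def\GG{{\mathcal G}}
\def\h{{\mathfrak h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Principal Balances and Algebraic Complete Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the converse of the Kowalevski--Painlev\'e criterion. If every
polynomial on the phase space of a regular integrable system, other than the
constants of motion, has a pole on some principal balance, then the flows
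linearize on commutative algebraic groups. The system is algebraic completely
integrable if and only if the polynomials with at most simple poles on the
principal balances have finite rank over the constants of motion. Nothing is
assumed about lower balances, Lax equations or the global behaviour of the
solutions. We also reduce the criterion to an explicit finite-dimensional
space of polynomials.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we show that the algebraic complete integrability of an
integrable system is decided by its principal balances, that is, by its formal
Laurent solutions with the maximal number of free parameters. Since
Kowalevski \cite{Kow}, these series have served to select the candidates for
integration in Abelian functions. That a candidate can really be integrated in
this way has had to be proved separately.

Our setting is the following. Let $M$ be a smooth irreducible complex affine
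variety of dimension $n$, for instance $\C^n$. Its regular functions will be
called polynomials. A \emph{regular integrable system} on $M$ consists of
$g\geq1$ commuting polynomial vector fields $X_1,\dots,X_g$ and of $n-g$
independent polynomials $F_j$ which they annihilate, such that the $X_i$ are
independent at every point of the general fiber of the momentum map
$F=(F_1,\dots,F_{n-g})$. Every Liouville integrable system on a symplectic
variety is of this kind. So is every Liouville integrable system on a Poisson
variety whose general fiber lies in the locus of maximal rank. A \emph{constant
of motion} is a function annihilated by all the $X_i$. The system is
\emph{algebraic completely integrable} (a.c.i.) if each component of the
general fiber is an affine part of an Abelian variety, on which the $X_i$ are
linear, i.e., translation invariant.

The Kowalevski--Painlev\'e criterion of Adler and van Moerbeke (\cite{AvM},
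\cite[Ch.~6]{AMV}) states that an a.c.i.\ system has the following property.
\begin{itemize}
\item[(K)] Every polynomial which is not a constant of motion has a pole on
some principal balance of one of the vector fields $X_i$.
\end{itemize}
It is usually stated for the coordinates. As any polynomial can be adjoined to
the coordinates, (K) is its intrinsic form. Property (K) also holds when the
Abelian varieties are replaced by \emph{anti-affine groups}, the algebraic
groups without non-constant regular functions. These groups are connected and
commutative. They are the Abelian varieties and their sufficiently non-split
extensions by linear groups (see \cite{Bri}). Our main result says that there
is no other way in which (K) can hold.

\begin{thm}\label{main}
Consider a regular integrable system.
\begin{enumerate}
\item It has property {\rm(K)} if and only if each component of the very
general fiber of $F$ is an affine part of an anti-affine group, on which the
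$X_i$ are linear.
\item It is a.c.i.\ if and only if the polynomials which have at most a simple
pole on every principal balance form a $\C[F]$-module of finite rank.
\end{enumerate}
\end{thm}

Here ``very general'' means outside a countable union of proper subvarieties.
Under (K) the general fiber still consists of affine parts of commutative
algebraic groups. Thus a condition on formal power series implies that the
general solution is meromorphic in the whole plane, and is given by Abelian
functions or their degenerations.

Property (K) involves infinitely many polynomials, but a finite-dimensional
space of them is enough to decide whether a system is a.c.i. The general
statement is Theorem \ref{finite}. For weight homogeneous systems it takes the
following form.

\begin{thm}\label{weights}
Give positive integer weights to the coordinates of $M=\C^n$. Suppose that the
$F_j$ are weight homogeneous, that $X_i$ raises weights by $d_i>0$, and that
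both the $dF_j$ and the $X_i$ are independent on a dense subset of $F^{-1}(0)$.
Let $U$ be a regular fiber of $F$ on which the $X_i$ are everywhere
independent. Then $U$ is irreducible, and the following are equivalent.
\begin{enumerate}
\item $U$ is an affine part of an Abelian variety, on which the $X_i$ are
linear.
\item Every polynomial of weight at most $2(d_1+\dots+d_g)$ which has no pole
on the principal balances of $U$ is constant on $U$.
\end{enumerate}
\end{thm}

The closest earlier result is the converse which Adler and van Moerbeke prove
in \cite{AvM}. Besides regularity conditions, it requires a coherent tree of
Laurent solutions, in which the lower balances of all codimensions fit together
with the principal ones. Their complex Liouville theorem (\cite[Ch.~6]{AMV}) is
the form used in practice; see \cite{LDD} for a recent instance. It requires a
projective embedding of the fiber to which a vector field extends, and a proof
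that all points at infinity flow into the affine part. In both results the
compactness of the completed fiber comes from the hypotheses. In Theorem
\ref{main} it is a conclusion, and lower balances play no role.

The proof has two parts. As in \cite{AvM}, \cite{ES} and \cite{HY}, each
principal balance adjoins a hypersurface to the fiber. Under (K) we obtain a
variety without non-constant regular functions, whose tangent bundle is
trivialized by commuting vector fields. We then show that such a variety is an
open subset of an algebraic group (Theorem \ref{geom}). If the one-forms dual
to the $X_i$ were known to be holomorphic or logarithmic at infinity, this
would follow from Kawamata's characterization of Abelian and semi-Abelian
varieties \cite{Kaw}, whose effective versions are due to Chen and Hacon
\cite{CH} and to Baudin and Tirabassi \cite{BT}. But the principal balances
give no bound on the poles of these forms, and poles of higher order do occur.
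We use the vector fields instead: differentiating one section of a flat line
bundle along them produces the positivity which is needed. The last step, in
which sections of mutually inverse flat bundles are multiplied, is a device
taken from \cite{CH}.

The paper is organized in the following way. In Section 2 we identify the
principal balances with divisors. In Section 3 we map the fibers to commutative
algebraic groups and deduce that these divisors are finite in number. Section 4
contains the geometric theorem, from which Theorems \ref{main} and
\ref{weights} are derived in Section 5. In Section 6 we apply the criterion to
the periodic Volterra lattice, and we show by an example that the commuting
vector fields cannot be omitted from Theorem \ref{main}.

Our starting point was the paper \cite{FV} of Fernandes and Vanhaecke. They
prove that the Volterra lattice is a.c.i.\ by mapping it to a hyperelliptic
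Prym system, and then compute its principal balances in order to find the
divisor at infinity. We will see that the second computation already implies
the algebraic complete integrability.

\section{Principal balances}

In this section we translate Laurent solutions into the language of divisors.
By a \emph{prime divisor over} a variety we mean a prime divisor $E$ on some
smooth birational model of it, identified with its valuation $\ord_E$. A map or
a tensor is regular \emph{along} $E$ if it is regular at the general point of
$E$.

\subsection{Balances as divisors}

\begin{dfn}
Let $X$ be a polynomial vector field on $M$. A \emph{balance} of $X$ is a
homomorphism of $\C$-algebras $\psi:\OO(M)\to\kappa((t))$ such that
$\psi(Xf)=\frac{d}{dt}\psi(f)$ and such that some $\psi(f)$ has a pole. Here
$\kappa$ is a field, generated over $\C$ by the coefficients of the series
$\psi(f)$. The balance is \emph{principal} if $\kappa$ has transcendence degree
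$n-1$.
\end{dfn}

In other words, a principal balance is a formal Laurent solution which depends
effectively on $n-1$ free parameters.

\begin{lma}\label{divisors}
The functions $f\mapsto\ord_t\psi(f)$ defined by the principal balances of $X$
are exactly the valuations $\ord_E$, where $E$ is a prime divisor over $M$
along which some polynomial has a pole and along which $X$ is regular and
transversal. A non-zero rational tensor field which is invariant under $X$ has
neither a zero nor a pole along such a divisor.
\end{lma}

\begin{proof}
Let $K_\psi$ be the field of fractions of the image of $\psi$, and let
$\kappa_0\subset\kappa$ be the residue field of the non-trivial valuation
$\ord_t$ on $K_\psi$. The valuation ring is stable under $d/dt$, so all
coefficients of its elements lie in $\kappa_0$. Hence $\kappa_0=\kappa$. The
transcendence degree of $\kappa_0$ is smaller than that of $K_\psi$. For a
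principal balance it follows that $\psi$ is injective and, by Zariski's theorem
(\cite[Lemma 2.45]{KM}), that the valuation ring is the local ring of a prime
divisor $E$. The field $X$ preserves this ring. If $f$ has order $k>0$, then
$X^{k-1}f$ has order one and $X^kf$ has order zero. Thus $\ord_t=\ord_E$ and
$X$ is transversal to $E$.

Conversely, given $E$, the map $f\mapsto\sum_j(X^jf)|_E\,t^j/j!$ on its local
ring sends a local equation of $E$ to a series of order one. It therefore
extends to a principal balance with $\kappa=\C(E)$. Finally, in local
coordinates for which $X=\partial/\partial t$ and $E=\{t=0\}$, an invariant
tensor has coefficients independent of $t$.
\end{proof}

We call $E$ a \emph{principal divisor} of the system if it arises in this way
from one of the $X_i$. (The term will not be used for divisors of functions.)
We write
\[
 \PP_m(M)=\{f\in\OO(M)\mid \ord_Ef\geq-m\text{ for every principal divisor }E\}.
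\]
Property (K) says that $\PP_0(M)$ consists of constants of motion.

\subsection{Framed varieties}

A \emph{framed variety} is a smooth irreducible variety $V$ of dimension $g$
with $g$ commuting regular vector fields $X_1,\dots,X_g$ which are independent
at every point. We denote its function field by $K$ and the dual one-forms by
$\omega_1,\dots,\omega_g$. These forms are closed. We put
$\Omega=\omega_1\wedge\dots\wedge\omega_g$.

A component $U$ of the general fiber of a regular integrable system is an
affine framed variety. The above definitions apply to it, with $n=g$. Given
finitely many principal divisors of $U$, choose a smooth projective
compactification of $U$ on which they appear, and remove the other components
of the boundary. By Lemma \ref{divisors}, applied to the $X_i$ and to $\Omega$,
the result is again a framed variety. We say that it is obtained by
\emph{adjoining} these divisors to $U$.

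\begin{lma}\label{kernel}
Let $V$ be a framed variety and let $\C\subset K'\subset K$ be a subfield of
transcendence degree $r$ which is stable under the $X_i$. The constant linear
combinations of the $X_i$ which annihilate $K'$ form a space of dimension
$g-r$.
\end{lma}

\begin{proof}
The rational vector fields which annihilate $K'$ form a $K$-vector space of
dimension $g-r$. After renumbering, it has a basis
$Y_l=X_l-\sum_{i\leq r}c_{li}X_i$, $l>r$. The field
$[X_k,Y_l]=-\sum_{i\leq r}(X_kc_{li})X_i$ also annihilates $K'$, hence is zero.
So the $c_{li}$ are constant.
\end{proof}

\section{The Abel map}

In this section we integrate the forms $\omega_i$ by a morphism to an algebraic
group.

\subsection{Construction}

A closed rational one-form is \emph{logarithmic} if it has at most a
logarithmic pole along every prime divisor over the variety. The following is a
version of the generalized Albanese map of Faltings and W\"ustholz \cite{FW}.
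We include the proof because we need the last assertion.

\begin{lma}\label{abel}
Let $\omega_1,\dots,\omega_l$ be closed regular one-forms on a smooth
irreducible variety $V$. There are a connected commutative algebraic group
$G_1$, a morphism $\phi:V\to G_1$ and invariant forms $\tilde\omega_i$ on $G_1$
with $\phi^*\tilde\omega_i=\omega_i$. Moreover, the space of invariant
one-forms on $G_1$ is spanned by the $\tilde\omega_i$ and by forms whose
pull-back is logarithmic.
\end{lma}

\begin{proof}
Let $a:V\to S$ be the quasi-Albanese map (see \cite{Fuj}). The group $S$ is
semi-Abelian, $a^*:H^1(S,\C)\to H^1(V,\C)$ is bijective, and the invariant
forms of $S$ pull back to logarithmic forms. Let $S^\natural$ be the universal
vector extension of $S$. Its invariant forms represent all of
$H^1(S^\natural,\C)=H^1(S,\C)$. Choose one, $\eta_i$, which corresponds to the
class of $\omega_i$.

Cover $V$ by non-empty affine open sets $V_j$. On $V_j$ the map $a$ has a lift
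$a_j$ to $S^\natural$, and $\omega_i-a_j^*\eta_i=df_{ij}$ with
$f_{ij}\in\OO(V_j)$, by the algebraic de Rham theorem. On
$G_0=S^\natural\times\C^l$ put $\tilde\omega_i=\eta_i+dz_i$. The map
$\phi_j=(a_j,f_{1j},\dots,f_{lj})$ pulls $\tilde\omega_i$ back to $\omega_i$.

Let $W$ be the kernel of $G_0\to S$, a vector group. Let $W_0\subset W$ be the
subspace on which all the $\tilde\omega_i$ vanish, and let $G_1=G_0/W_0$. The
$\tilde\omega_i$ descend to $G_1$ and span the dual of $W/W_0$, which gives the
last assertion. As a map to $G_1$, the difference $\phi_j-\phi_k$ takes values
in $W/W_0$ and pulls each $\tilde\omega_i$ back to zero. It is therefore
constant, and $\phi_1$ extends to $V$.
\end{proof}

\begin{lma}\label{groups}
Let $G$ be a connected commutative algebraic group.
\begin{enumerate}
\item A rational map from a smooth variety to $G$ is regular at every point
where the pull-backs of all invariant one-forms are regular.
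\item An irreducible closed subvariety $T\subset G$ of dimension $r$ which is
tangent to an $r$-dimensional space of invariant vector fields is a coset of an
algebraic subgroup, having this space as its Lie algebra.
\end{enumerate}
\end{lma}

\begin{proof}
In (1) the map is locally the exponential of a primitive of these forms. In (2)
the stabilizer of $T$ is an algebraic group whose Lie algebra contains the
given space, and whose orbits are closed.
\end{proof}

\subsection{Finiteness of the principal divisors}

\begin{prp}\label{finiteness}
An affine framed variety $U$ has finitely many principal divisors.
\end{prp}

\begin{proof}
Among the varieties obtained by adjoining finitely many principal divisors to
$U$, choose $V$ with the smallest first Betti number. Let $\phi:V\to G_1$ be
given by Lemma \ref{abel}, and let $Y$ be the normalization in $K$ of the
closure of $\phi(V)$.

Let $E$ be a further principal divisor. It is not exceptional over $V$, since
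$\ord_E\Omega=0$. We can thus adjoin it so as to obtain a framed variety
$V'\supset V$. The restriction $H^1(V',\C)\to H^1(V,\C)$ is injective, hence
bijective. So the logarithmic forms in Lemma \ref{abel} have no residue along
$E$ and are regular on $V'$. By Lemma \ref{groups}, $\phi$ extends to $V'$. It
has finite fibers, because the $\omega_i$ are independent. By Zariski's main
theorem $V'$ is an open subset of $Y$. Hence $E$ is one of the components of
$Y\setminus U$.
\end{proof}

We denote by $\hat U$ a variety obtained by adjoining all principal divisors to
$U$. Then $\OO(\hat U)=\PP_0(U)$.

\section{Framed varieties without regular functions}

In this section we prove the geometric theorem on which the criterion rests.
Let $V$ be a framed variety and let $\EE$ be a finite, possibly empty, set of
prime divisors over $V$ along which all the $\omega_i$ are regular. We call
$f\in\OO(V)$ a \emph{test function} if
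\begin{equation}\label{test}
 \ord_Ef\geq-2(1+\ord_E\Omega)\qquad\text{for all }E\in\EE.
\end{equation}
When $\EE$ is empty, every regular function is a test function.

\begin{thm}\label{geom}
Suppose that every test function on $V$ is constant. Then $V$ is an open subset
of an anti-affine group $G$ on which the $X_i$ are linear, and $G\setminus V$
has codimension at least two.
\end{thm}

\subsection{Compactification and vanishing theorems}\label{tools}

A connected commutative algebraic group $G$ is an extension $p:G\to A$ of an
Abelian variety by a group $L=\C^a\times(\C^*)^b$. Every finite-dimensional
representation of $L$ is triangularizable, and the line bundle on $A$
associated with a character of $L$ is translation invariant. So the vector
bundle associated with any such representation is a successive extension of
elements of $\Pic^0(A)$. Recall that every element of $\Pic^0(A)$ has an
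integrable algebraic connection. We use the same letter for a line bundle on
$A$ and for its pull-backs.

Let $(u,\lambda)\in L$ act on $\CP^{a+b}$ by
$(z_0:x:y)\mapsto(z_0:x+z_0u:\lambda y)$. The associated projective bundle
$p:\bar G\to A$ contains $G$ as an open subset. The divisor $N=\{z_0=0\}$ is
disjoint from $G$ and relatively ample. It is nef, because an extension of nef
bundles is nef. Hence $kN+p^*\Theta$ is ample whenever $k\geq1$ and $\Theta$ is
ample on $A$. The description of $\bar G$ also shows that every line bundle on
$G$ comes from $A$. When $L$ is trivial we have $\bar G=A$ and $N=0$.

We will use the following three theorems.
\begin{itemize}
\item[(V1)] (Kawamata--Viehweg, see \cite[\S9.1]{Laz}.) Let $Z$ be smooth and
projective, and let $B$ be a nef and big $\Q$-divisor whose fractional part has
simple normal crossing support. Then $\OO(K_Z+\lceil B\rceil)$ has no higher
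cohomology, and no higher direct images under any morphism to a projective
variety.
\item[(V2)] (Mukai \cite{Muk}.) If $\GG\neq0$ is a coherent sheaf on an Abelian
variety $A$, then $H^j(A,\GG\otimes P)\neq0$ for some $j$ and some
$P\in\Pic^0(A)$.
\item[(V3)] (Hacon \cite[Thm.~1.2, Cor.~3.2]{Hac}.) Suppose that
$H^j(\tilde A,\mu^*\GG\otimes\Theta)=0$ for all $j>0$, all isogenies
$\mu:\tilde A\to A$ and all ample line bundles $\Theta$ on $\tilde A$. Then
$H^j(A,\GG\otimes P)\neq0$ implies $H^0(A,\GG\otimes P)\neq0$, for
$P\in\Pic^0(A)$.
\end{itemize}

\subsection{Sections of flat line bundles}

The next proposition turns a section of a flat line bundle into a function. The
poles at infinity of the section are arbitrary, while those of the function are
bounded.

\begin{prp}\label{untwist}
Let $\phi:V\to G$ be an \'etale morphism to an anti-affine group, under which
the $X_i$ correspond to invariant vector fields. Let $P\in\Pic^0(A)$, with an
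integrable connection $\nabla$, and let $s\neq0$ be a regular section of $P$ on
$V$. If $\theta=\nabla s/s$ is not a constant linear combination of the
$\omega_i$, then $V$ has a non-constant test function.
\end{prp}

\begin{proof}
\emph{Step 1: a quotient of $G$.} For a multi-index $\alpha$ put
\[
 h_\alpha=\frac{\nabla_{X_1}^{\alpha_1}\cdots\nabla_{X_g}^{\alpha_g}s}{s}\in K .
\]
Then $h_{e_i}=\theta(X_i)$ and $X_ih_\alpha=h_{\alpha+e_i}-h_\alpha h_{e_i}$.
Let $K'$ be the algebraic closure in $K$ of the field generated by the
$h_\alpha$. It is stable under the $X_i$, and by hypothesis its transcendence
degree $r$ is positive. By Lemma \ref{kernel}, $K'$ is the field of functions
annihilated by a space $\h$ of $g-r$ independent invariant vector fields. The
general leaf of $\h$ in $V$ is therefore algebraic. Applying Lemma \ref{groups}
to the closure of its image, we see that $\h$ is the Lie algebra of a connected
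algebraic subgroup $H\subset G$.

The group $G'=G/H$ is anti-affine of dimension $r$, so its Abelian quotient
$A'$ is not a point. The field $K'$ is a finite extension of $\C(G')$. After a
linear change of the frame we may assume that $X_{r+1},\dots,X_g$ span $\h$, so
that $\omega_1,\dots,\omega_r$ come from $G'$. Since $\theta$ is closed, we
have $X_i\theta(X_l)=X_l\theta(X_i)=0$ for $l>r$ and all $i$. Thus
$\theta(X_l)$ is constant, and
\[
 \theta'=\theta-\sum_{l>r}\theta(X_l)\,\omega_l=\sum_{i\leq r}\theta(X_i)\,\omega_i
\]
is a closed one-form of the field $K'$.

\emph{Step 2: a nef and big divisor.} Choose finitely many of the $h_\alpha$,
among them $h_0=1$, which generate a field of transcendence degree $r$. Let $Z$
be a smooth projective model of $K'$ with a morphism to $\bar G'$, on which
these functions define a morphism to projective space. Their common polar
divisor $\Delta$ is the pull-back of a hyperplane, so it is nef and big. We may
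assume that $\Delta$ and the poles of $\theta'$ lie in a simple normal crossing
divisor $\sum Z_j$.

The class of $\sum(\Res_{Z_j}\theta')Z_j$ in $H^2(Z,\C)$ is zero, by the Gysin
sequence; this holds for poles of any order. Choose a $\Q$-linear map
$\rho:\C\to\Q$ with $\rho(1)=1$. Then
\[
 \Gamma=\sum\rho(\Res_{Z_j}\theta')\,Z_j
\]
is numerically trivial, and $B=\Delta-\Gamma$ is a nef and big $\Q$-divisor.

For a prime divisor $E$ over $V$, we use $\ord_E$ also for the multiplicity of
$E$ in the pull-back of a divisor on $Z$. Suppose that $E$ lies on $V$.
Integration over a small loop around $E$ gives
\[
 \ord_Es=\Res_E\theta'=\sum_j(\Res_{Z_j}\theta')\ord_EZ_j .
\]
Applying $\rho$ we find $\ord_E\Gamma=\ord_Es$. The sections $h_\alpha s$ are
regular on $V$, so
\begin{equation}\label{negative}
 \ord_EB=-\min_\alpha\ord_E(h_\alpha s)\leq0
 \qquad\text{for every prime divisor $E$ on $V$}.
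\end{equation}
Fix a rational $\epsilon>0$ such that $\epsilon\ord_EB<1$ for all $E\in\EE$.

\emph{Step 3: sections of all flat bundles.} Let $q:Z\to A'$ be the projection,
and let $N'$ be the pull-back to $Z$ of the divisor $N$ of $\bar G'$. It is
nef, and it is big on the general fiber of $q$. For large $k$ the sheaf
\[
 \GG=q_*\OO(K_Z+\lceil\epsilon B\rceil+kN')
\]
is therefore non-zero. By (V1), $\GG\otimes Q$ has no higher cohomology for any
$Q\in\Pic^0(A')$. So $h^0(\GG\otimes Q)=\chi(\GG)$ is independent of $Q$, and
it is positive by (V2). For every $Q$ we obtain a non-zero $Q$-valued rational
$r$-form $\eta_Q$ on $Z$, whose divisor is at least
$-\lceil\epsilon B\rceil-kN'$. Define a non-zero rational section $s_Q$ of $Q$
on $V$ by
\[
 s_Q\,\Omega=\eta_Q\wedge\omega_{r+1}\wedge\dots\wedge\omega_g .
\]

Let $E$ be a prime divisor on $V$ or an element of $\EE$. The $\omega_i$ are
regular along $E$, and so is $\phi$, by Lemma \ref{groups}. The general point
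of $E$ is thus mapped to a point of $Z$ outside $N'$. Near this point choose
coordinates $z_1,\dots,z_r$ in which $\epsilon B=\sum b_j\{z_j=0\}$. There
\[
 \eta_Q=u\prod_jz_j^{\,1-\lceil b_j\rceil}\;
 \frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_r}{z_r}
\]
with $u$ regular. If no $z_j$ vanishes along $E$, then $s_Q\Omega$ is regular
along $E$. Otherwise we use that a wedge product of logarithmic and regular
one-forms has at most a simple pole, and that $1-\lceil b_j\rceil>-b_j$. This
gives
\[
 1+\ord_E(s_Q\Omega)\geq\sum_j(1-\lceil b_j\rceil)\ord_Ez_j>-\epsilon\ord_EB .
\]
The left-hand side is an integer. By (\ref{negative}) it is positive when $E$
lies on $V$, and by the choice of $\epsilon$ it is non-negative when $E\in\EE$.
Hence $s_Q$ is regular on $V$, and $\ord_Es_Q\geq-(1+\ord_E\Omega)$ for
$E\in\EE$.

\emph{Step 4: conclusion.} The product $s_Q\,s_{Q^{-1}}$ is a non-zero test
function. If it is constant, then $s_Q$ has no zeros and $Q$ is trivial on $V$.
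This happens for only countably many $Q$. Indeed, let $\bar V$ be a smooth
projective compactification of $V$ which maps onto $A'$. The kernel of
$\Pic^0(A')\to\Pic(\bar V)$ is finite and that of $\Pic(\bar V)\to\Pic(V)$ is
finitely generated. Since $A'$ is not a point, $\Pic^0(A')$ is uncountable, and
the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{geom}}

Let $\phi:V\to G_1$ be given by Lemma \ref{abel}, and let $\beta$ be a
logarithmic pull-back of an invariant form. The form
$\beta(X_i)\Omega=\pm\beta\wedge\bigwedge_{j\neq i}\omega_j$ has at most a
simple pole along each $E\in\EE$. As $\ord_E\Omega\geq0$, the function
$\beta(X_i)$ is a test function, hence constant. So every invariant form of
$G_1$ is constant on $d\phi(X_i)$, which means that $\phi$ sends the $X_i$ to
invariant vector fields. These are independent. By Lemma \ref{groups} the
closure of $\phi(V)$ is a coset of a connected subgroup $G$ of dimension $g$.
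After a translation we have an \'etale morphism $\phi:V\to G$.

The image of $\pi_1(V)$ has finite index in $\pi_1(G)$. The corresponding
covering of $G$ is an isogeny, to which $\phi$ lifts. We may therefore assume
that $\pi_1(V)\to\pi_1(G)$ is surjective. By Lemma \ref{groups}, $\phi$ is
regular along every $E\in\EE$. Regular functions on $G$ thus pull back to test
functions, and $G$ is anti-affine.

We claim that $\phi$ has degree one. Suppose that its degree is $m>1$. Let $Y$
be a smooth projective compactification of $V$ on which $\phi$ extends to
$\pi:Y\to\bar G$. Pull-back and trace of $g$-forms give a splitting
\[
 \pi_*\OO(K_Y)=\OO(K_{\bar G})\oplus\mathcal T,
\]
where $\mathcal T$, the sheaf of forms of trace zero, has rank $m-1$. For large
$k$ the sheaf $\GG=p_*\mathcal T(kN)$ on $A$ is non-zero. It is a direct
summand of $(p\pi)_*\OO(K_Y+k\pi^*N)$. For $\Theta$ ample on $A$ the divisor
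$\pi^*(kN+p^*\Theta)$ is nef and big, so (V1) shows that $\GG\otimes\Theta$ has
no higher cohomology. The same argument applies after base change by any
isogeny onto $A$. By (V2) and (V3), $\GG\otimes P$ has a non-zero section for
some $P\in\Pic^0(A)$.

The divisor $N$ does not meet $G$, and $\Omega$ is the pull-back of an
invariant form. Dividing the section by $\Omega$, we obtain a regular section
$s\neq0$ of $P$ on $V$ whose trace to $G$ is zero. By Proposition
\ref{untwist}, $\nabla s/s$ is the pull-back of an invariant form of $G$.
Subtracting this form from $\nabla$ gives an integrable connection on $P$ over
$G$ for which $s$ is horizontal. Its monodromy is trivial on $\pi_1(V)$, hence
on $\pi_1(G)$. So $s$ is the pull-back of a horizontal holomorphic section
$s_0$ on $G$, and its trace is $ms_0\neq0$. This contradiction proves the
claim.

Being \'etale and birational, $\phi$ is an open immersion. Suppose that
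$G\setminus V$ contains a prime divisor $D$. The bundle $\OO(D)$ comes from
$A$, so the theorem of the square gives $(D+x)+(D-x)\sim2D$ for every $x\in G$,
where $D\pm x$ are the translates of $D$. For general $x$ we obtain a
non-constant function with poles only on $D$. When $\EE$ is empty this is a
contradiction. In general, write this function as $f$. It vanishes on $D\pm x$,
but we need one which satisfies (\ref{test}). The form $df/f$ has a pole along
$D$, so it is not invariant. Proposition \ref{untwist}, applied to the section
$f$ of the trivial bundle, then gives a non-constant test function. Hence
$G\setminus V$ contains no divisor. \qed

\section{The Kowalevski--Painlev\'e criterion}

In this section we apply Theorem \ref{geom} to $V=\hat U$. When its conclusion
holds, the complement of the affine variety $U$ in $G$ is a reduced divisor
$D$, whose components are exactly the principal divisors. In particular
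\begin{equation}\label{P1}
 \PP_1(U)=H^0(G,\OO(D)).
\end{equation}

\subsection{Compactness of the group}

\begin{prp}\label{compact}
Let $G$ be an anti-affine group and let $D$ be an effective divisor on $G$ with
affine complement $U$. If $H^0(G,\OO(D))$ is finite-dimensional, then $G$ is an
Abelian variety.
\end{prp}

\begin{proof}
Write $\OO(D)=p^*\Lambda$, so that
$H^0(G,\OO(D))=H^0(A,\Lambda\otimes p_*\OO_G)$. The sheaf $p_*\OO_G$ is the
increasing union of the vector bundles $\mathcal W$ associated with the
finite-dimensional submodules of $\OO(L)$. Each of them is a successive
extension of elements of $\Pic^0(A)$. Since $D$ is effective,
$\Lambda\otimes P$ has a non-zero section for some $P\in\Pic^0(A)$.

Suppose that $\Lambda$ is not ample. Then it is algebraically trivial on the
cosets of a non-zero Abelian subvariety $A_0$ (\cite[\S\S6, 8]{Mum}). The group
$p^{-1}(A_0)$ is not affine, so it contains an anti-affine subgroup $H$ of
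positive dimension (see \cite{Bri}). Take a coset of $H$ which meets $U$. On
it, the canonical section of $\OO(D)$ is a non-zero section $s$ of a flat
bundle pulled back from the Abelian quotient of $H$. By Proposition
\ref{untwist}, with $V=H$, the form $\nabla s/s$ is invariant, so $s$ has no
zeros. The coset therefore lies in the affine variety $U$, which is absurd.

Thus $\Lambda$ is ample, and
$h^0(\Lambda\otimes\mathcal W)=h^0(\Lambda)\operatorname{rank}\mathcal W$.
These numbers are bounded only if $L$ is trivial.
\end{proof}

\subsection{Sufficiency of the criterion}

We first treat a single fiber.

\begin{thm}\label{fiber}
Let $U$ be an affine framed variety.
\begin{enumerate}
\item $\PP_0(U)=\C$ if and only if $U$ is an affine part of an anti-affine
group, on which the $X_i$ are linear.
\item $\dim\PP_1(U)<\infty$ if and only if $U$ is an affine part of an Abelian
variety, on which the $X_i$ are linear.
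\end{enumerate}
\end{thm}

\begin{proof}
If $U$ is an affine part of such a group, then every component of its
complement is a divisor transversal to some $X_i$, hence is principal. This
gives the ``if'' parts. If $\PP_0(U)=\C$, we apply Theorem \ref{geom} to
$\hat U$, with $\EE$ empty. If $\PP_1(U)$ is finite-dimensional, then so is the
integral domain $\PP_0(U)$, which is therefore $\C$. We conclude by (\ref{P1})
and Proposition \ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be an algebraic closure of $\C(F)$, and let $U_1,\dots,U_l$ be the
components of the geometric generic fiber of $F$. They are affine framed
varieties over $k$. The field $k$ is isomorphic to $\C$, so Theorem \ref{fiber}
applies to them.

A non-zero polynomial in $F$ has order zero on every principal balance. The
principal divisors of $M$ are thus divisors over the generic fiber. An
algebraic extension of the field of constants is unramified, and it does not
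affect whether a vector field is regular and transversal along a divisor. By
Lemma \ref{divisors}, the principal divisors of the $U_j$ are therefore exactly
those which lie over principal divisors of $M$. Galois descent and clearing of
denominators give
\begin{equation}\label{descent}
 \PP_m(M)\otimes_{\C[F]}k=\PP_m(U_1)\oplus\dots\oplus\PP_m(U_l).
\end{equation}
Hence (K) holds if and only if $\PP_0(U_j)=k$ for all $j$, and $\PP_1(M)$ has
finite rank if and only if all $\PP_1(U_j)$ are finite-dimensional. This proves
both statements for the geometric generic fiber.

The system is defined over a countable field $k_0$. If the coordinates of $c$
are algebraically independent over $k_0$, there is an isomorphism $k\to\C$ over
$k_0$ which sends $F$ to $c$. It identifies the geometric generic fiber with
$F^{-1}(c)$, together with the vector fields. This gives the statements for the
very general fiber. Finally, the groups and the open immersions are defined
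over a finite extension of $\C(F)$. They specialize to all $c$ in a Zariski
open set, and there Abelian varieties specialize to Abelian varieties.
\end{proof}

When (K) fails, the principal balances still determine a part of the system
which linearizes.

\begin{cor}
Let $U$ be an affine framed variety and let $r$ be the transcendence degree of
$\PP_0(U)$. The constant linear combinations of the $X_i$ which annihilate
$\PP_0(U)$ form a space $\h$ of dimension $g-r$. The very general leaf of $\h$
is an affine part of an anti-affine group, on which $\h$ is linear.

In particular, suppose that every polynomial $f$ with $X_1f\neq0$ has a pole on
a principal balance of $X_1$. Then the very general solution of $X_1$ is a
linear motion on an anti-affine group.
\end{cor}

\begin{proof}
The dimension is given by Lemma \ref{kernel}. Choose $r$ algebraically
independent elements of $\PP_0(U)=\OO(\hat U)$. They define a morphism
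$\hat U\to\C^r$, whose geometric generic fiber has components framed by $\h$.
By flat base change, the regular functions on this fiber are spanned by
$\PP_0(U)$, so they are annihilated by $\h$. Theorem \ref{geom} applies to each
component, and we pass to very general fibers as above. Under the last
hypothesis $X_1$ belongs to $\h$.
\end{proof}

\subsection{A finite form of the criterion}

In the following theorem the compactification may be as singular as one likes.
For instance, it may be the normalization of the closure of $U$ in a weighted
projective space.

\begin{thm}\label{finite}
Let $U$ be an affine framed variety, let $\bar U$ be a normal projective
compactification of it, and let $\EE$ be the set of components of
$\bar U\setminus U$. Then $U$ is an affine part of an Abelian variety, on which
the $X_i$ are linear, if and only if the following two conditions hold.
\begin{itemize}
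\item[(a)] The $\omega_i$ are regular along every $E\in\EE$.
\item[(b)] In the finite-dimensional space of the $f\in\OO(U)$ which satisfy
{\rm(\ref{test})}, only the constants have no pole on the principal balances.
\end{itemize}
\end{thm}

\begin{proof}
Both conditions clearly hold for an affine part of an Abelian variety.
Conversely, they are the hypotheses of Theorem \ref{geom} for $\hat U$ and
$\EE$. So $U=G\setminus D$ with $G$ anti-affine. By (a) and Lemma
\ref{groups}, the rational map from $\bar U$ to $G$ is regular along every
$E\in\EE$. Each $f\in H^0(G,\OO(D))$ therefore satisfies
$\ord_Ef\geq-\ord_ED$. The functions on $U$ with these bounds form a
finite-dimensional space, because $\bar U$ is normal and projective. Now
Proposition \ref{compact} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Let $w_k$ be the weight of $x_k$ and $m_j$ the weight of $F_j$. Write
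$U=F^{-1}(c)$ and $\delta=d_1+\dots+d_g$. Consider the cone
\[
 \mathcal U=\{(x,u)\in\C^{n+1}\mid F_j(x)=c_ju^{m_j}\text{ for all }j\},
\]
where $u$ has weight one. Its part $u\neq0$ is isomorphic to $U\times\C^*$. Its
part $u=0$ is $F^{-1}(0)$, which has dimension $g$ and has a dense set of
points where $\mathcal U$ is smooth. So $\mathcal U$ is a complete intersection
of dimension $g+1$ which is smooth in codimension one, hence normal. As a cone
it is connected. Therefore $\mathcal U$ and $U$ are irreducible, and
$\bar U=(\mathcal U\setminus0)/\C^*$ is a normal projective compactification of
$U$. Its divisors at infinity correspond to the components of $F^{-1}(0)$.

Take a general point of such a component, and a slice
$\Sigma\subset\mathcal U$ through it, transversal to the $\C^*$-orbit. Locally
$\Sigma$ is a finite cover of $\bar U$, ramified at most along $u=0$. Extend
the $X_i$ to $\mathcal U$ by $X_iu=0$. Together with the Euler field
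$u\partial_u+\sum w_kx_k\partial_{x_k}$, they form a local basis of the vector
fields tangent to $u=0$. Their projections $\xi_i$ to $\Sigma$ along the Euler
field thus form a basis of the vector fields on $\Sigma$ tangent to $u=0$.

The map $\Sigma\setminus\{u=0\}\to U$ is $(x,u)\mapsto(x_k/u^{w_k})_k$. Under
it, $X_i$ corresponds to $u^{-d_i}\xi_i$. So the forms $u^{-d_i}\omega_i$ are a
basis of the one-forms with a logarithmic pole along $u=0$. Since $d_i>0$, the
$\omega_i$ are regular on $\Sigma$, hence along the divisor at infinity. This
is condition (a).

Inequality (\ref{test}) says that $f\,\Omega^{\otimes2}$ is a regular multiple
of the square of a logarithmic volume form. This property can be checked on the
cover $\Sigma$, where it says that $u^{2\delta}f$ is regular. As $\mathcal U$
is normal, it holds at all divisors at infinity if and only if
$u^{2\delta}f(x_k/u^{w_k})$ is a polynomial on $\mathcal U$. That is the case
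if and only if $f$ is the restriction of a polynomial of weight at most
$2\delta$. So condition (b) is condition (2) of Theorem \ref{weights}.
\end{proof}

\section{Examples}

In this section we first verify the criterion for an infinite family of
systems, and then discuss the role of the commuting vector fields.

\subsection{The periodic Volterra lattice}

Let $n\geq5$ and consider on $\C^n$ the vector field
\[
 \dot a_i=a_i(a_{i-1}-a_{i+1}),\qquad i\in\Z/n .
\]
It is Liouville integrable (\cite{FS}, \cite{FV}), with
$g=\lfloor(n-1)/2\rfloor$ and $n-g=\lfloor n/2\rfloor+1$. The product
$a_1\cdots a_n$ is a Casimir, and the Poisson structure has constant rank where
this product is non-zero. So the system is regular. We recover from Theorem
\ref{main} the result of \cite{FV} that it is a.c.i.

For each $i$ there is a principal balance $E_i$ on which $a_i,a_{i+1}$ have
simple poles and $a_{i-1},a_{i+2}$ have simple zeros (\cite[\S5]{FV}). Its free
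parameters are the values at $t=0$ of
\[
 a_i+a_{i+1},\qquad a_{i-1}a_{i+1},\qquad a_ia_{i+2},\qquad
 a_k\quad(k\neq i-1,\dots,i+2).
\]
With $1/a_i$, these are birational coordinates on $\C^n$ in which $E_i$ is the
hyperplane $1/a_i=0$. In particular, $\ord_{E_i}$ is unchanged when a variable
other than $a_i,a_{i+1}$ is rescaled. So if a polynomial has at most a simple
pole on $E_i$, the same holds for each of its homogeneous components with
respect to these variables.

Let $\PP$ be the module of polynomials with at most simple poles on
$E_1,\dots,E_n$. It contains $\PP_1$. Let $\mathcal I$ be the set of subsets of
$\Z/n$ with $\lfloor n/2\rfloor$ elements, no two of them consecutive. For
$0\neq f\in\PP$, let $\mu(f)$ be the minimum of $\sum_{j\notin I}m_j$, taken
over all $I\in\mathcal I$ and all monomials $a^m$ of $f$. Suppose that $(I,m)$
attains the minimum. Let $J$ be the complement of $I$, and for $j\in J$ let
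$j^-$ and $j^+$ be its cyclic neighbours in $J$. We claim that
\begin{equation}\label{cartan}
 2m_j\leq m_{j^-}+m_{j^+}+2\qquad(j\in J).
\end{equation}

Suppose first that $j-1$ and $j+1$ both lie in $I$, so that $j^\pm=j\pm2$. Let
$h(a_{j-1},a_j,a_{j+1})\neq0$ be the coefficient in $f$ of $\prod a_k^{m_k}$,
the product being over the remaining indices. By minimality, $a_j^{m_j}$
divides $h$. The pole of $h$ has order at most $m_{j-2}+1$ on $E_{j-1}$ and at
most $m_{j+2}+1$ on $E_j$. Substitute
\[
 a_{j-1}=x,\qquad a_{j+1}=\tau/x,\qquad a_j=\sigma-x-\tau/x .
\]
Then $h$ is a Laurent polynomial in $x$ over $\C[\sigma,\tau]$, and the two
balances correspond to $x=\infty$ and $x=0$. The highest and lowest exponents
of $x$ in $h$ differ by at least $2m_j$, which gives (\ref{cartan}).

Otherwise exactly one of $j\pm1$ lies in $I$, say $j-1$, so that $j^-=j-2$ and
$j^+=j+1$. Define $h(a_{j-1},a_j)$ in the same way. Replacing $j-1$ by $j$ in
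$I$ gives another element of $\mathcal I$, so by minimality
$(a_{j-1}a_j)^{m_j}$ divides $h$. On $E_{j-1}$ the order of the pole of $h$ is
the degree in $x$ of $h(x,\sigma-x)$. This degree is at least $2m_j$ and at
most $m_{j-2}+m_{j+1}+1$. The claim follows.

The integers $m_{j^-}+m_{j^+}-2m_j$ are at least $-2$ and their sum is zero. So
$(m_j)_{j\in J}$ lies in a fixed finite set, up to multiples of $(1,\dots,1)$.
For a given value of $\mu$ there is thus a bounded number of possibilities for
it. Filter by $\mu$ the elements of $\PP$ of degree at most $d$. There are at
most $d+1$ steps. Each graded piece is detected by the coefficients of the
minimizing monomials, so it has dimension $O(d^{\lfloor n/2\rfloor})$. The
total dimension is therefore $O(d^{\,n-g})$, which is the growth of $\C[F]$.
Hence $\PP$ has finite rank, and the system is a.c.i.\ by Theorem \ref{main}.

The count also shows that $E_1,\dots,E_n$ make up the whole divisor at
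infinity. Indeed, on an Abelian variety the functions with poles only on one
further component would form an infinite-dimensional space.

\subsection{The role of the commuting vector fields}

In dimension two an invariant area form, such as the one given by Jacobi's last
multiplier, can take the place of the second vector field.

\begin{prp}
Let $X$ be a polynomial vector field on a smooth irreducible affine surface
$U$. Suppose that $X$ preserves a nowhere vanishing regular two-form $\Omega$
and has no non-constant rational first integral. Suppose also that there are
finitely many principal balances such that every non-constant polynomial has a
pole on one of them. Then $U$ is an affine part of an anti-affine group, on
which $X$ is linear.
\end{prp}

\begin{proof}
Adjoin these balances to get $V$, with $\OO(V)=\C$. By Lemma \ref{divisors},
$\Omega$ is regular and nowhere zero on $V$. Apply Lemma \ref{abel} to the
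closed form $\omega_2=\iota_X\Omega$. The map $\phi$ is not constant, so it is
not a first integral. Hence some invariant form has a pull-back $\omega_1$ with
$\omega_1(X)\neq0$. This function is regular on $V$, so we may assume that it
equals $1$. Then $\omega_1\wedge\omega_2=\Omega$. The vector fields dual to
$\omega_1,\omega_2$ commute, the first of them is $X$, and Theorem \ref{geom}
applies.
\end{proof}

For an arbitrary vector field on an affine variety the criterion is not
sufficient. Our example is built from the Hilbert modular foliations, the
well-known counterexamples to abundance for foliations (see \cite{Bru}).

\begin{prp}
There is a polynomial vector field on a smooth affine fourfold, with a
principal balance on which every non-constant polynomial has a pole, all of
whose solutions have a natural boundary.
\end{prp}

\begin{proof}
Let $S$ be the quotient of $\HH\times\HH$, with coordinates $z_1,z_2$, by an
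irreducible torsion-free cocompact lattice in $PSL_2(\mathbb R)^2$. It is a
projective surface, and the leaves of both coordinate foliations are dense. Let
$K_i$ be the line bundle spanned by $dz_i$. Both are nef, with $K_i^2=0$ and
$K_1K_2>0$, and $K_1$ has positive degree on every curve, since no curve is a
leaf. It follows that $H^0(S,K_1^j)=0$ for $j\neq0$.

Let $W\to S$ be the bundle of two-jets of parametrizations $z_1(t)$ of the
leaves $z_2=\text{const}$. It has fiber coordinates $a=\dot z_1\neq0$ and
$b=\ddot z_1/\dot z_1$. An element of the lattice which acts on $z_1$ by
$\gamma$ sends $(a,b)$ to $(\gamma'a,\,b+a\gamma''/\gamma')$. The vanishing of
the Schwarzian derivative of $z_1(t)$ defines on $W$ the vector field
\[
 \dot z_1=a,\qquad\dot z_2=0,\qquad\dot a=ab,\qquad\dot b=b^2/2 .
\]
By GAGA, $W$ and this vector field are algebraic, and $W\to S$ is an affine
morphism.

A regular function on $W$ is a finite sum $\sum f_{jk}(z)a^jb^k$. Suppose that
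it is non-zero, of degree $k$ in $b$. For this $k$, each $f_{jk}$ is a section
of $K_1^j$, so the leading coefficient is a constant, say $1$. If $k>0$, then
$f=f_{1,k-1}/k$ satisfies $f=\gamma'\cdot(f\circ\gamma)+\gamma''/\gamma'$. Thus
$f\,dz_1$ defines a holomorphic connection on $K_1$, which contradicts
$K_1K_2>0$. Hence $\OO(W)=\C$.

Let $C\subset S$ be a smooth very ample curve, and let $M$ be the part of $W$
over $S\setminus C$. It is affine. Since $C$ is not a leaf, the divisor
$W\setminus M$ is transversal to the vector field at its general point. By
Lemma \ref{divisors} it defines a principal balance, and every non-constant
polynomial has a pole on it. Along any solution, $z_1(t)$ is a M\"obius
function. A meromorphic continuation across a point where $z_1(t)$ is real
would give a holomorphic map to $S$ near that point, hence a holomorphic lift
to $\HH\times\HH$. This is impossible, so the circle or line on which $z_1(t)$
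is real is a natural boundary.
\end{proof}

\end{document}
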